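# Atoms of Bounded Clique-Width in Classes with Two Forbidden Induced Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom is a graph with no clique cutset. Gaspers, Huang and Paulusma proved that $(C_4,P_6)$-free atoms have bounded clique-width, although $(C_4,P_6)$-free graphs do not. This raised the problem of finding all pairs $(H_1,H_2)$ that behave in this way. Dabrowski, Masařík, Novotná, Paulusma and Rzążewski left nine pairs undecided among those for which the whole class is known to have unbounded clique-width. We settle eight of them. The atoms have bounded clique-width for $(C_4,P_1+2P_2)$, $(C_4,P_2+P_4)$, $(2P_2,W_4)$, $(\text{diamond},P_6)$, $(P_5,\text{paraglider})$ and $(P_2+P_3,\text{paraglider})$. They have unbounded clique-width for $(C_4,3P_2)$ and $(P_2+P_3,W_4)$. As consequences we obtain a full dichotomy for $(C_4,H)$-free atoms and a polynomial-time algorithm for colouring $(C_4,P_2+P_4)$-free graphs. The ninth pair, $(P_5,W_4)$, remains open.

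## 1 Introduction

Many NP-complete problems can be solved in polynomial time on graph classes of bounded clique-width. One of them is COLOURING, the problem of deciding whether a given graph can be coloured with a given number of colours [11, 18]. This has motivated a long study of which hereditary classes have bounded clique-width; see the survey [8]. The answer is often negative, since even split graphs have unbounded clique-width.

A negative answer need not rule out the method. An *atom* is a connected graph with no clique cutset. By a theorem of Tarjan [20], COLOURING is polynomial-time solvable on a hereditary class whenever it is so on the atoms of the class. It therefore suffices to bound the clique-width of the atoms. Gaspers, Huang and Paulusma showed that this gains nothing when one induced subgraph is forbidden, but that it can help when two are.

**Theorem 1 ([12]).** *Every $(C_4,P_6)$-free atom has clique-width at most $18$.*

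Theorem 1 led Dabrowski, Johnson and Paulusma to the following question [8, Open Problem 5.3].

> For which pairs $(H_1,H_2)$ do the $(H_1,H_2)$-free graphs have unbounded clique-width while their atoms have bounded clique-width?

To describe what is known, we write $G+H$ for a disjoint union and $\overline G$ for the complement of $G$. The *diamond*, the *paraglider* and the wheel $W_4$ are the complements of $2P_1+P_2$, $P_2+P_3$ and $P_1+2P_2$, respectively.

Dabrowski, Masařík, Novotná, Paulusma and Rzążewski [9] found a second example, $(2P_2,\text{paraglider})$, and classified the atoms for all but 18 pairs. For nine of these, the classification in [8] does not decide the clique-width of the whole class, and we do not consider them. For the other nine the whole class has unbounded clique-width. They are:

- $H_1=C_4$ and $H_2\in\{P_1+2P_2,\ P_2+P_4,\ 3P_2\}$;
- $H_1=W_4$ and $H_2\in\{2P_2,\ P_2+P_3,\ P_5\}$;
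- $H_1=\text{diamond}$ and $H_2=P_6$;
- $H_1=\text{paraglider}$ and $H_2\in\{P_2+P_3,\ P_5\}$.

COLOURING is known to be polynomial-time solvable in the last three cases [1, 13, 17], but those results do not bound the clique-width of the atoms. For three forbidden graphs, Penev [19] recently bounded the clique-width of $(2P_3,C_4,C_6)$-free graphs without simplicial vertices.

### Our Main Results

We settle all of these cases except $(P_5,W_4)$. Section 3 contains the positive results.

**Theorem 2.** *Each of the following classes has bounded clique-width:*

1. *$(C_4,P_2+P_4)$-free atoms, and hence $(C_4,P_1+2P_2)$-free atoms;*
2. *$(2P_2,W_4)$-free atoms;*
3. *$(\text{diamond},P_6)$-free atoms;*
4. *$(P_5,\text{paraglider})$-free atoms and $(P_2+P_3,\text{paraglider})$-free atoms.*

Section 4 contains the negative results.

**Theorem 3.** *The $(C_4,3P_2)$-free atoms and the $(P_2+P_3,W_4)$-free atoms have unbounded clique-width.*

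Together with [11, 18, 20], Theorem 2 has the following consequence. The class in it contains $P_6$ and $C_7$, so it is not covered by Theorem 1.

**Corollary 1.** COLOURING *is polynomial-time solvable for $(C_4,P_2+P_4)$-free graphs.*

### Our Methodology

We follow the strategy of [12]. The absence of clique cutsets is used to remove the split-like parts of a graph, and what remains is cut into simple pieces, such as homogeneous pairs, on which the rest of the graph acts uniformly.

In [12] the pieces are found by partitioning the vertices around a short cycle. We do the same for paraglider-free graphs. In the other classes we find them differently. For parts 1 and 3, either a bounded number of vertices meets every copy of a certain small graph, and a known bound applies, or Ramsey's theorem gives a large regular configuration. Every other vertex is then classified by its behaviour towards a typical member of that configuration. For part 2 we work around a maximum clique. We also shrink certain homogeneous pairs one step at a time, so that we need not bound their number.

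**Remark.** We make no attempt to compute the constants. Throughout, *bounded* means bounded by an absolute constant, and *large* means larger than a suitable absolute constant.

## 2 Preliminaries

Let $G=(V,E)$ be a graph. We write $u\sim v$ if $uv\in E$. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Let $N[X]=X\cup N(X)$ and $M(X)=V\setminus N[X]$. The *trace* of $v$ on $X$ is $N_X(v)=N(v)\cap X$, and $N_X[v]=N[v]\cap X$. Two sets *touch* if they intersect or are joined by an edge. We write $H\subseteq_i G$ if $H$ is an induced subgraph of $G$. The notation $x_1-x_2-\dots-x_t$ denotes an induced path.

A vertex outside $X$ is *mixed* on $X$ if it is neither complete nor anti-complete to $X$. If $G[X]$ is connected, such a vertex is mixed on some edge of $G[X]$. The set $X$ is *homogeneous* if no vertex is mixed on it, and $G$ is *prime* if it has no homogeneous set $X$ with $1<|X|<|V|$. Disjoint sets $X,Y$ form a *homogeneous pair* if no vertex outside $X\cup Y$ is mixed on $X$ or on $Y$. Two vertices are *twins* if they have the same closed neighbourhood. A vertex is *simplicial* if its neighbourhood is a clique.

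Deleting one of two twins from an atom leaves an atom. We use the following immediate property of atoms throughout.

**(A)** *If $D$ and $M(D)$ are non-empty, then $N(D)$ is not a clique. In particular, an atom that is not complete has no simplicial vertex.*

The *clique-width* of a graph is the least number of labels needed to build it by creating labelled vertices, taking disjoint unions, joining two label classes completely, and renaming labels. A *flip* complements all adjacencies inside one set, or all adjacencies between two disjoint sets.

**Lemma 1.**

1. *Deleting a bounded number of vertices and applying a bounded number of flips preserve both boundedness and unboundedness of clique-width* [15, 16].
2. *The clique-width of a graph is the maximum clique-width of its prime induced subgraphs* [6].
3. *The clique-width of a graph exceeds the maximum clique-width of its blocks by at most $2$* [16].

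We use Lemma 1 freely. In particular, if the edges across a partition $(V_1,V_2)$ form a bounded union of complete bipartite graphs, then it suffices to bound the clique-width of $G[V_1]$ and $G[V_2]$.

**Lemma 2.** *The following classes have bounded clique-width:*

1. *$(K_3,P_6)$-free graphs* [4];
2. *$(\text{diamond},P_2+P_3)$-free graphs* [7], *and so, by complementation, $(2P_1+P_2,\text{paraglider})$-free graphs;*
3. *$(P_1+P_4,\overline{P_5})$-free graphs* [5].

A sequence of tuples $(x_j^1,\dots,x_j^r)$ of vertices is *uniform* if the relation between $x_i^a$ and $x_j^b$ (equal, adjacent or non-adjacent) depends only on $a$, $b$ and on whether $i<j$, $i=j$ or $i>j$. Each coordinate of a uniform sequence is constant, or runs through a clique, or runs through an independent set. Ramsey's theorem gives the following.

**Lemma 3.** *For all $r$ and $m$, every sufficiently long sequence of $r$-tuples has a uniform subsequence of length $m$.*

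## 3 The Boundedness Results

Section 3.1 collects three tools. The four parts of Theorem 2 are proved in Sections 3.2–3.5.

### 3.1 Key Tools for Clique-Width

The *cut-rank* $\rho(X)$ is the rank over $\mathrm{GF}(2)$ of the adjacency matrix between $X$ and $V\setminus X$. The *rank-width* $\mathrm{rw}(G)$ is the least $k$ for which some subcubic tree with leaf set $V$ has all its cuts of cut-rank at most $k$. Rank-width is bounded exactly when clique-width is [18].

A set $W$ is *titanic* if, whenever it is split into three possibly empty parts, some part has cut-rank at least $\rho(W)$. Hliněný and Oum [14] proved the following. If $W$ is titanic and $k\ge\max\{\mathrm{rw}(G),\rho(W),1\}$, then some subcubic tree, whose leaves are the set $W$ and the vertices outside $W$, has all its cuts of cut-rank at most $k$.

A *spider* is a homogeneous pair consisting of an independent set and a clique joined by a perfect matching. The edges of the matching are its *legs*.

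**Lemma 4.** *Let $G$ be an atom with a spider that has at least five legs. Let $G'$ be obtained by deleting both ends of one leg. Then $G'$ is an atom and $\mathrm{rw}(G)\le\max\{\mathrm{rw}(G'),2\}$.*

*Proof.* Let $tp$ be the deleted leg, with $p$ in the clique. Let $(I,K)$ be the remaining spider and $W=I\cup K$.

Suppose $Q$ is a clique cutset of $G'$, possibly empty. If $K\subseteq Q$, then $Q\cap I=\emptyset$ and $Q\cup\{p\}$ is a clique. It is a cutset of $G$, since the other neighbours of $t$ are complete to $I$. If $K\not\subseteq Q$, then some leg is disjoint from $Q$. This leg touches every neighbour of $t$ or $p$ in $G'$, so $Q$ is a cutset of $G$. Both cases are impossible.

In $G'$ we have $\rho(W)\le2$. Split $W$ into three parts. A part meeting both $I$ and $K$ has cut-rank at least $\rho(W)$. If no part meets both, then some part contains two vertices of $I$ and none of $K$, and has cut-rank at least $2$. So $W$ is titanic.

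Take the tree given by [14], and replace the leaf $W$ by a caterpillar that lists the legs of the whole spider one at a time. The old cuts keep their cut-rank, and the new cuts have cut-rank at most $2$. ∎

The following standard facts are used up to the end of Section 3.2.

**(S1)** *In a $C_4$-free graph, the common neighbours of two non-adjacent vertices form a clique.*

**(S2)** *In a $(P_2+P_4)$-free graph, every induced $P_4$ touches every edge.*

**(S3)** *In a $(C_4,P_4)$-free graph, adjacent vertices have nested closed neighbourhoods. Hence every component has a universal vertex, and a vertex with a minimal closed neighbourhood is simplicial.*

**Lemma 5.** *For every $r$, the $(C_4,P_2+P_4)$-free graphs with independence number at most $r$ have bounded clique-width.*

*Proof.* Call a vertex $t$ *remote* if $M(t)$ contains an induced $P_4$. Deleting the remote vertices leaves a $(P_1+P_4,\overline{P_5})$-free graph. By Lemma 2 it suffices to bound their number in terms of $r$.

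Otherwise there is a long uniform sequence $(t_j,Q_j)$, $1\le j\le m$, in which the $t_j$ are distinct and $Q_j$ is an induced $P_4$ in $M(t_j)$. Every non-constant coordinate runs through a clique. By (S2), $t_l$ has a neighbour in $Q_j$ whenever $l\ne j$. So some coordinate $a_j\in Q_j$ is adjacent to all $t_l$ with $l>j$, and some coordinate $b_j\in Q_j$ is adjacent to all $t_l$ with $l<j$. Neither coordinate is constant.

We have $a_2\not\sim t_1$, as otherwise $a_1,t_2,t_1,a_2$ is an induced $C_4$. Hence $a_j\sim t_l$ exactly when $l>j$. Likewise $b_j\sim t_l$ exactly when $l<j$. For $1<i,j<m$ we have $a_j\not\sim b_i$, as otherwise $a_j,t_m,t_1,b_i$ is an induced $C_4$. Now $a_5-a_4-t_5-t_4$ does not touch the edge $b_2b_3$, contradicting (S2). ∎

The next lemma concerns a $P_4$-free set attached to a clique, a configuration that is also central in [12].

**Lemma 6.** *Let $G$ be a $C_4$-free atom, and let $U$ induce a $P_4$-free graph with $M(U)\ne\emptyset$. Let $A$ and $K$ be cliques, disjoint from each other and from $U$, such that $N(U)\subseteq A\cup K$ and $A$ is complete to $U$. Then every simplicial vertex of $G[U]$ has a neighbour in $K$ that is not complete to $A$.*

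*Proof.* Let $K_1$ be the set of vertices of $K$ that are complete to $A$. Let $Y$ be the set of vertices of $U$ with a neighbour in $K\setminus K_1$. If $y\in Y$ is adjacent to $z\in K\setminus K_1$ and $w\in A$ is non-adjacent to $z$, then $K_1\cup\{y\}\subseteq N(z)\cap N(w)$. So $K_1$ is complete to $Y$ by (S1).

Call $u\in U$ *good* if $u\notin Y$ and $N_Y(u)$ is a clique. A counterexample to the lemma is good. Choose a good vertex $u$ with $N_U[u]$ maximal. Let $D$ be its component in the graph induced by the good vertices. By (S3), $N[D]\cap U=N_U[u]$. Thus $N(D)\subseteq B\cup A\cup K_1$, where $B$ is the set of neighbours of $u$ in $U$ that are not good.

The set $B\cap Y$ is a clique complete to $K_1$. A vertex $b\in B\setminus Y$ has two non-adjacent neighbours in $Y$, so it is complete to $K_1$ by (S1). Moreover $N_U[b]\not\subseteq N_U[u]$, so $N_U[u]\subseteq N_U[b]$ and $b$ is adjacent to the rest of $B$. Hence $N(D)$ is a clique, contradicting (A). ∎

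### 3.2 Excluding $C_4$ and $P_2+P_4$

In this section $G$ is a $(C_4,P_2+P_4)$-free atom. A *fan of order $m$* consists of a *centre* $q$, an independent set $\{t_1,\dots,t_m\}\subseteq N(q)$, and vertices $p_1,\dots,p_m\in M(q)$ with $p_j\sim t_j$. By (S1), $p_j\not\sim t_l$ for $l\ne j$. The fan is *open* if the $p_j$ form an independent set, and *closed* if they form a clique.

**Lemma 7.** *For every $m$, if the independence number of $G$ is sufficiently large, then $G$ has a fan of order $m$.*

*Proof.* Let $r$ be large in terms of $m$.

**Case 1.** *Some induced four-vertex path $Q$ has $|M(Q)|\ge r$.*

By (S2), $M(Q)$ is independent. By (A), each $t\in M(Q)$ has non-adjacent neighbours $p$ and $p'$. Their traces on $Q$ are non-empty, and they are disjoint by (S1). Take a long uniform sequence $(t_j,p_j,p'_j,Q)$ with distinct $t_j\in M(Q)$. Choose $x\in N_Q(p_j)$ and $x'\in N_Q(p'_j)$ as close as possible along $Q$.

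If the $p_j$ run through an independent set, we have a fan with centre $x$. So the $p_j$ form a clique, possibly of one vertex, and so do the $p'_j$.

Suppose $p_j\not\sim t_l$ for all $l\ne j$. Then $p'_l\not\sim p_j$ for $l\neq j$, since otherwise $p'_l,t_l,p_l,p_j$ is an induced $C_4$. As $t_1-p_1-p_2-t_2$ touches $t_3p'_3$, uniformity gives $p'_l\sim t_j$ for all $j<l$. So $p'_{m+1}$ is the centre of a fan of order $m$. The same argument applies with $p$ and $p'$ exchanged.

By (S1), $p_j$ and $p'_j$ have no common neighbour $t_l$ with $l\ne j$. We may therefore assume that $p_j\sim t_l$ exactly when $l\ge j$, and $p'_j\sim t_l$ exactly when $l\le j$. Then $p_1\sim p'_2$ by (S1). As $G$ is $C_4$-free, it follows that $p_2\not\sim p'_1$ and $x\not\sim x'$. Let $y$ be the neighbour of $x'$ on $Q$ in the direction of $x$. Then $t_1-p'_1-x'-y$ does not touch $p_2p_3$, a contradiction.

**Case 2.** *Every induced four-vertex path $Q$ has $|M(Q)|<r$.*

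We derive a contradiction. Chordal atoms are complete [10], so $G$ has an induced cycle of length $5$, $6$ or $7$. There is an independent set $I$, with $|I|\ge 2r+3$, whose vertices all have the same trace on this cycle. That trace is a clique by (S1), and it meets every induced $P_4$ of the cycle. So the cycle is a $5$-cycle $v_1\dots v_5$, and we may assume the trace is $\{v_3,v_4\}$.

Let $M_0=M(\{v_5,v_1,v_2\})$. This set contains $I$ and is $P_4$-free. Call a vertex *heavy* if its closed neighbourhood contains all but at most $r$ vertices of $I$. The heavy vertices form a clique by (S1). If the trace of $u$ on $\{v_5,v_1,v_2\}$ is $\{v_2\}$ or $\{v_5\}$, then $u$ extends this path to an induced $P_4$, so $u$ is heavy.

Let $K$ be the set of vertices in $N[v_3]\cap N[v_4]$ that are adjacent to $v_2$ or $v_5$. Those adjacent to $v_2$ form a clique, and so do those adjacent to $v_5$. Those adjacent to only one of the two are non-adjacent to $v_1$ and hence heavy. So $K$ is a clique.

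Let $A$ be the set of heavy vertices in $M_0$, and let $I'$ be the set of vertices of $I$ complete to $A$. By (S3), $|I'|\ge|I|-r$. Let $U$ be the union of the components of $G[M_0\setminus A]$ that meet $I'$. If $w\in A$ is adjacent to $u\in U$, then $N_{M_0}[u]\subseteq N_{M_0}[w]$, since $u$ is not heavy. So $A$ is complete to $U$.

We claim that $N(U)\subseteq A\cup K$. Otherwise some $u\notin M_0\cup K$ has a neighbour $w\in U$. Then $u$ is non-adjacent to $v_3$ or $v_4$, so it has at most one neighbour in $I$. As $u$ is not heavy, $u\sim v_1$. There are two possibilities.

- If $u$ is non-adjacent to $v_5$, say, then $w-u-v_1-v_5$ shows that $w$ is heavy.
- If $u$ is adjacent to $v_2$ and $v_5$, then by $C_4$-freeness it is anti-complete to $\{v_3,v_4\}$ and hence to $I$. So $u$ is mixed on an edge of $G[U]$, which gives a path $w''-w'-u-v_1$ with $w',w''\in U$. By (S3), $w'$ or $w''$ is heavy.

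Both are impossible, which proves the claim.

For each $t\in I'$ choose a simplicial vertex $\ell_t$ of $G[U]$ with $N_U[\ell_t]\subseteq N_U[t]$. These vertices are distinct and pairwise non-adjacent. By Lemma 6, $\ell_t$ has a neighbour $z_t\in K$ that is not complete to $A$. By (S1), $z_t$ is adjacent to no other $\ell_{t'}$. So a path $\ell_t-z_t-z_{t'}-\ell_{t'}$ is anti-complete to at least $r$ vertices, a contradiction. ∎

Now fix a fan of order at least $9$, and let $C=M(q)$. It has the following properties.

**(F1)** *Each vertex of $C$ has a clique as its trace on $N(q)$.* This is (S1).

**(F2)** *$G[C]$ is $P_4$-free and connected.* By (F1), an induced $P_4$ in $C$ would fail to touch some edge $qt_j$. By (A) and (F1), every component of $G[C]$ has an edge. Such an edge touches at most two of the $t_j$, and it touches every path $p_j-t_j-q-t_l$. So it touches all but at most two of the $p_j$, and $G[C]$ is connected.

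**(F3)** *If $c\in C$ has a neighbour $s\in N(q)$ with at least four non-neighbours among the $t_j$, then $C\setminus(N[c]\cup N(s))$ is independent.* An edge in this set would not touch $c-s-q-t_j$ for a suitable $j$.

**Lemma 8.** *If $G$ has an open fan of order $10$, then $G$ has bounded clique-width.*

*Proof.* Let $k$ be a universal vertex of $G[C]$. At most one $t_j$ is adjacent to $k$, and we discard that index. Exchanging $t_j$ with $p_j$ gives an open fan with centre $k$. So every statement about $C$ has a counterpart for $C'=M(k)$. The set $V$ is partitioned into $C$, $C'$ and the clique $R=N(q)\cap N(k)$. Each vertex of $C$ has a clique as its trace on $C'$, and conversely.

By (F3), each $C\setminus N[p_j]$ is independent. Hence $K=N_C(p_1)$ is complete to all the $p_j$ and is a clique, while $L=C\setminus K$ is independent. Partition $C'$ into $K'$ and $L'$ in the same way. An edge between $K$ and $K'$ would form an induced $C_4$ with some edge $t_jp_j$, so there is none.

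Call $\ell\in L$ *exceptional* if it has a non-neighbour in $K$ or has no neighbour in $C'$. Define exceptional vertices of $L'$ symmetrically.

**(1)** *Each of $L$ and $L'$ has at most two exceptional vertices.*

Suppose that $\ell_1,\ell_2\in L$ have neighbours $y_1,y_2\in C'$ and that neither is complete to $K$. As $G[C]$ is $P_4$-free, they have a common non-neighbour $u\in K$. Then $\ell_1-y_1-y_2-\ell_2$ or $\ell_1-y_1-q-y_2$ is an induced path. It does not touch $up_j$ for $p_j\ne\ell_1,\ell_2$, a contradiction.

Now let $\ell\in L$ have no neighbour in $C'$. By (A), it has non-adjacent neighbours $u\in K$ and $r\in R$. By (S1), $r$ is adjacent to no $p_j$, and hence to no $t_j$. A vertex of $K\setminus N(\ell)$ would be adjacent to $r$ by (F3), contradicting (S1) for $u$ and $r$. So $\ell$ is complete to $K$. Two such vertices would give a path $\ell_1-r_1-r_2-\ell_2$ that does not touch $t_1p_1$. This proves (1).

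Let $F$ be the graph on $C\cup C'$ formed by the edges between $C$ and $C'$. In $F$, every vertex has at most one neighbour in $L\cup L'$, and $K\cup K'$ is independent. So $F$ is a forest. Call its components *pieces*. A piece that avoids $K\cup K'$ is either an exceptional vertex or an edge between $L$ and $L'$. In the second case we call it *plain*.

**(2)** *No vertex of $R$ is mixed on a piece.*

Let $cc'$ be an edge with $c\in C$ and $c'\in C'$. If $r\in R$ is adjacent to $c$, then $r\sim c'$ by (F1). The converse is symmetric. This proves (2).

Delete the exceptional vertices. Flip $K$, $K'$ and the pairs $(K,L)$ and $(K',L')$. What remains of each piece is now a homogeneous set inducing a forest. So it suffices to consider the bipartite adjacency graph between $R$ and the pieces. We represent a piece by a vertex of $K\cup K'$ whenever it has one. We discard the boundedly many other pieces that contain an exceptional vertex.

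Let $R_1$ be the set of vertices of $R$ complete to $K\cup K'$, and let $R_2=R\setminus R_1$. By (S1), a vertex of $R_2$ is adjacent to at most one remaining plain piece, and to at most one edge $t_jp_j$. If two vertices of $R_2$ were adjacent to different plain pieces, we would get a path $\ell_1-r_1-r_2-\ell_2$ that fails to touch some $t_jp_j$. So, after discarding one more piece, $R_2$ is anti-complete to the plain pieces.

One further flip now splits the bipartite graph into two parts. The first joins $R_2$ to representatives in $K\cup K'$. Up to flips, it is an induced subgraph of $G[R\cup K\cup K']$, so Lemma 5 applies.

The second joins $R_1$ to the plain pieces. If $r_1,r_2\in R_1$ have incomparable neighbourhoods in it, then a path $\ell_1-r_1-r_2-\ell_2$ must touch every plain piece. So the sets of plain pieces missed by $r_1$ and by $r_2$ are disjoint. The missed sets therefore form a laminar family. The incidence graph of a laminar family can be built along its inclusion forest with three labels. ∎

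**Lemma 9.** *Suppose that $G$ has no twins, has a closed fan of order $20$, and has no open fan of order $10$. Then $G$ has a spider with at least five legs.*

*Proof.* Let $X$ be the set of vertices of $N[q]$ with a neighbour among the $t_j$, and let $I=N(q)\setminus X$. By (F1), a vertex of $N(q)\setminus\{t_a\}$ that is adjacent to $p_a$ is adjacent to $t_a$. Every edge touches every path $t_a-p_a-p_b-t_b$. Hence $I$ is independent, and each vertex of $X$ misses at most one $t_j$. In particular $X$ is a clique.

**(1)** *At most two of the $t_j$ have a non-neighbour in $X$.*

Suppose $x_1,x_2,x_3\in X$ miss $t_1,t_2,t_3$, respectively. The path $t_2-x_1-x_2-t_1$ touches $p_4p_5$, and so do the two analogous paths. So we may assume that both $x_1$ and $x_2$ have a neighbour in $\{p_4,p_5\}$. By (S1), $x_1\sim p_2$ and $x_2\sim p_1$. Now $x_1,p_2,p_1,x_2$ is an induced $C_4$. This proves (1).

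Call $c\in C$ a *foot* if it has a neighbour $i\in I$. The edge $ic$ touches the paths above, so $c$ misses at most one $p_a$ with $t_a\ne i$. By (S1), $N_C(i)$ is therefore a clique. By (F3), $C\setminus N[c]$ is independent for every foot $c$.

It follows that non-adjacent feet have the same trace on $C$. Let $L$ be the set of feet that are non-adjacent to some other foot. As $G$ is $C_4$-free, $L$ is independent.

Put $K_j=N_C(t_j)$. At most nine of these disjoint sets meet $L$, as there is no open fan of order $10$. Let $J$ be the set of indices $j$ such that $K_j\cap L=\emptyset$ and $t_j$ is complete to $X$. Then $|J|\ge5$, and $P=\bigcup_{j\in J}K_j$ is a clique.

**(2)** *If $x\in X$ has a neighbour in $N[P]\cap C$, then $x$ is complete to $P$.*

Let $j\in J$, and let $c\in C\setminus K_j$ be adjacent to $x$ and to $p\in K_j$. Then $x\sim p$, by (S1) applied to $c$ and $t_j$. So $x$ has a neighbour in $P$, and two more applications of this rule prove (2).

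**(3)** *No vertex of $C$ is mixed on $P$.*

Feet outside $P$ are complete to $P$. Suppose that $c$ is not a foot, has a neighbour in $P$, and has a non-neighbour $p\in P$. Then $N_C(c)\subseteq N(p)$, so $N_C(c)$ is a clique. By (A), $c$ has non-adjacent neighbours $x\in X$ and $w\in C$. Both are adjacent to $p$, using (2). This contradicts (S1) and proves (3).

By (2), (3) and (F1), the sets $\{t_j:j\in J\}$ and $P$ form a homogeneous pair. Two vertices of the same $K_j$ would be twins, so this pair is a spider. ∎

*Proof of Theorem 2(1).* By Lemmas 5, 7 and 8 and Ramsey's theorem, there is a constant $k\ge2$ with the following property. Every $(C_4,P_2+P_4)$-free atom of rank-width greater than $k$ has a closed fan of order $20$ and no open fan of order $10$. A smallest such atom has no twins. By Lemma 9 it has a spider with at least five legs, and Lemma 4 contradicts its minimality. Finally, $P_1+2P_2\subseteq_i P_2+P_4$. ∎

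### 3.3 Excluding $2P_2$ and $W_4$

*Proof of Theorem 2(2).* Let $G$ be a $(2P_2,W_4)$-free atom that is not complete. Its complement is $(C_4,P_2+P_4)$-free. By Lemma 5, induced subgraphs of $G$ with bounded clique number have bounded clique-width.

Let $K$ be a maximum clique. We may assume $|K|\ge6$. Put $H=V\setminus K$, and write $T(u)$ for the trace of $u\in H$ on $K$. The forbidden graphs give three properties.

**(W1)** *The common neighbourhood of two non-adjacent vertices is $P_3$-free.*

**(W2)** *Adjacent vertices of $H$ have nested or disjoint traces.*

**(W3)** *Adjacent vertices of $H$ have at most one common non-neighbour in $K$.*

Let $B$ be the set of vertices of $H$ that miss exactly one vertex of $K$, and let $D=H\setminus B$. By (W2) and the choice of $K$, the set $B$ is independent. Adjacent vertices of $D$ have disjoint traces that cover all but at most one vertex of $K$. As $|K|\ge6$, the graph $G[D]$ has no cycle of length $3$ or $5$. Being $2P_2$-free, it is bipartite. So $G[H]$ has clique number at most $3$.

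If $G[D]$ has an edge, then it has an edge $w_1w_2$ such that every non-isolated vertex of $G[D]$ is adjacent to $w_1$ or $w_2$. This is because the neighbourhoods on each side of a $2P_2$-free bipartite graph are nested.

Put $J_0=K$ and $U^0=B$. If $w_1w_2$ exists, then for $i=1,2$ put $J_i=K\setminus T(w_i)$, and let $U^i$ be the set of neighbours of $w_i$ in $D$ whose trace is not $J_i$. The sets $U^i$ are disjoint and independent. Each $U^i$ is partitioned into *classes* $U^i_x$, for $x\in J_i$, where $U^i_x$ consists of the members with trace $J_i\setminus\{x\}$. Call $U^i$ *rich* if at least four of its classes are non-empty.

**(1)** *If $U^i$ is rich, then every vertex $w\in H$ that is mixed on $U^i$ has neighbours in only one class. At most two classes arise in this way.*

Write $U=U^i$ and $J=J_i$, and let $w\sim u\in U_x$. Suppose $w\not\sim x$. The edges $wu$ and $xu'$ show that $w$ is adjacent to every $u'\in U\setminus U_x$. Take three further non-empty classes $U_a,U_b,U_c$. By (W1), $w$ is not mixed on $J\setminus\{a,b\}$, so $w\not\sim c$. The first step, applied to $c$, shows that $w$ is complete to $U_x$ as well. This is a contradiction, so $w\sim x$.

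By (W2), either $T(w)\cap J=\{x\}$ or $T(w)\supseteq J$. In the first case $w$ has no neighbour in another class, by the previous paragraph.

In the second case $w\in B$ by (W3), so $i\ne0$. Take a non-neighbour $u'\in U_a$ of $w$. The edges $u'w_i$ and $aw$ show that $w\sim w_i$. If $w$ had two neighbours in $U$, they would form with $w$ an induced $P_3$ in the common neighbourhood of $w_i$ and some vertex of $J$. So $w$ has only one neighbour in $U$.

Mixed vertices attached to different classes are adjacent, as $G$ is $2P_2$-free. Three classes would thus give a triangle with at most one vertex in $B$. Its other two vertices would each have only one neighbour in $J$, contradicting (W3). This proves (1).

Let $W$ be the union of the rich sets $U^i$, leaving out the classes that arise in (1).

**(2)** *The vertices of $H\setminus W$ have a bounded number of traces.*

This is clear except for the isolated vertices $u$ of $G[D]$. By (A), such a vertex has a neighbour in $B$.

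Suppose $B$ is rich. If $u$ is complete to $B$, then (W1) gives $T(u)=\emptyset$. Otherwise the proof of (1) gives $T(u)=\{x\}$, where $U^0_x$ is one of the two classes left out.

Suppose $B$ is not rich. If $T(u)\not\subseteq T(b)$ for some neighbour $b\in B$ of $u$, then $T(u)=K\setminus T(b)$ by (W2). Otherwise, by (A), $u$ has two neighbours $b,b'\in B$, and by (W1) its trace is $\emptyset$ or $T(b)\cap T(b')$. This proves (2).

By (1) and (2), a bounded number of flips separates $H\setminus W$ from $K\cup W$ and removes all edges inside $W$. The graph $G[H\setminus W]$ has bounded clique-width. Flipping $K$ and the pairs $(J_i,\,W\cap U^i)$ turns the other part into a forest. ∎

### 3.4 Excluding the Diamond and $P_6$

In this section $G$ is a $(\text{diamond},P_6)$-free atom that is not complete. We use three facts.

**(D1)** *A vertex outside a maximal clique has at most one neighbour in it.*

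**(D2)** *The common neighbours of two non-adjacent vertices form an independent set.*

**(D3)** *Every vertex of a maximal clique has a neighbour outside that clique.* This follows from (A).

**Lemma 10.** *Let $K_1$ and $K_2$ be maximal cliques, each with at least three vertices outside the other. Then there is an edge between $K_1\setminus K_2$ and $K_2\setminus K_1$.*

*Proof.* Suppose not. Take a shortest path between the two sets in $G-(K_1\cap K_2)$, with ends $a_1\in K_1$ and $a_2\in K_2$. It extends by one vertex at each end to an induced path, so it has exactly one inner vertex $w$. Let $b_1,c_1$ be two further vertices of $K_1\setminus K_2$, and let $b_2,c_2$ be two further vertices of $K_2\setminus K_1$.

Let $y\notin K_1$ be a neighbour of $b_1$, so that $y\notin K_2$. We claim $y\sim a_2$. Otherwise, by (D1), we may assume $y\not\sim b_2$. Then $y-b_1-a_1-w-a_2-b_2$ or $c_1-b_1-y-w-a_2-b_2$ is an induced $P_6$.

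Now let $y'\notin K_2$ be a neighbour of $b_2$. Exchange the two cliques and apply the claim to $w$ and to $y$. It shows that $y'$ is adjacent to both $a_1$ and $b_1$. By (D1), $y'\in K_1$, a contradiction. ∎

**Lemma 11.** *If $G$ has a large clique, then $G$ has bounded clique-width.*

*Proof.* Let $K$ be a large maximal clique. For $y\notin K$, write $k(y)$ for the neighbour of $y$ in $K$, if there is one. By (D3) and Ramsey's theorem, one of the following cases occurs.

**Case 1.** *Some clique of $G-K$ has $20$ vertices with distinct neighbours in $K$.*

Extend this clique to a maximal clique $K'$. By (D1), $K'$ is disjoint from $K$, and the edges between $K$ and $K'$ form a matching $\{k_jk'_j\}$. Let $L=V\setminus(K\cup K')$.

If $k\in K$ were mixed on an edge $yy'$ of $G[L]$, we would have $y'-y-k-k_j-k'_j-k'_l$ for suitable $j$ and $l$. The same holds for $K'$. So each component of $G[L]$ is homogeneous. By (A) and (D2), it is a single vertex. It has one neighbour in $K$ and one in $K'$, and these are non-adjacent.

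If $L\neq\emptyset$, fix $y\in L$. Every other $y'\in L$ has a neighbour in $N(y)$, or its neighbour $k'\in K'$ is adjacent to $k(y)$. Indeed, otherwise we have $y-k(y)-k_j-k'_j-k'-y'$ for a suitable $j$. So after deleting at most three vertices, each vertex of $L$ has degree at most $1$. Flipping $K$ and $K'$ then gives a forest.

**Case 2.** *Case 1 fails, and there is an independent set $W=\{n_1,\dots,n_{30}\}$ outside $K$ whose vertices have distinct neighbours $k_j=k(n_j)$.*

Let $B$ be the set of vertices outside $K$ with at least two neighbours in $W$. Let $L=V\setminus(K\cup B)$. Suppose $b\in B$ is adjacent to $n_1$ and $n_2$, where $b\not\sim k_1$. If $b$ missed both $n_j$ and $k_j$, we would have $n_2-b-n_1-k_1-k_j-n_j$. So $b\sim n_j$ whenever $b\not\sim k_j$. By (D2), $B$ is independent.

In the paths below, indices not otherwise fixed are distinct and *generic*. This means that $k_j$ and $n_j$ differ from the other named vertices, $k_j$ misses those outside $K$, and $n_j$ is adjacent to those in $B$ and misses those in $L$. Each named vertex rules out at most two indices.

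**(1)** *If $y\in L$ has a neighbour in $K$ that is not adjacent to $b\in B$, then $b\sim y$.* Otherwise we have $n_l-b-n_j-k_j-k(y)-y$.

**(2)** *No $b\in B$ is mixed on a component of $G[L]$.* Otherwise we have $y'-y-b-n_j-k_j-k_l$.

**(3)** *$B\ne\emptyset$.*

Otherwise $G[L]=G-K$ is connected. For $j\ne1$, take an induced path in $L$ from $n_1$ to $n_j$, and let $x_j$ be its first vertex adjacent to $k_j$. Then $x_j\sim n_1$, since otherwise $x_j$, its two predecessors and $k_j,k_l,n_l$ induce a $P_6$. Moreover $x_i\sim x_j$ for $i\neq j$, since otherwise we have $x_i-n_1-x_j-k_j-k_l-n_l$. This puts us in Case 1, and proves (3).

By (A), (2) and (3), each component $D$ of $G[L]$ is complete to some $b\in B$. As $G$ is diamond-free, $D\cup\{b\}$ is a clique.

Suppose first that $|D|\ge2$. By (D2), $b$ is the only vertex of $B$ with a neighbour in $D$. No $y\in D$ is simplicial, so $k(y)$ exists and has no other neighbour in $D\cup\{b\}$. Take distinct $y,y'\in D$. By (1), every vertex of $B$ is adjacent to $y$ or $y'$, so $B=\{b\}$.

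Let $xx'$ be an edge in another component of $G[L]$, and suppose $k(x)\notin\{k(y),k(y')\}$. We may assume $k(x')\ne k(y)$, and then $y'-y-k(y)-k(x)-x-x'$ is a $P_6$. So no such $x$ exists. Deleting $b$, $k(y)$ and $k(y')$ and flipping $K$ now gives a graph whose blocks are cliques.

We may therefore assume that $L$ is independent. Let $L_0=L\setminus N(K)$. Suppose that $b,b'\in B$ have different neighbours in $K$ and that both have neighbours in $L_0$. They have a common neighbour $r\in L_0$, as otherwise we have a path $r-b-k(b)-k(b')-b'-r'$. They then have the same trace on $L_0$, as otherwise, up to symmetry, we have $r'-b'-r-b-k(b)-k_j$.

Hence there is a vertex $k^*\in K$ such that, with $K^*=K\setminus\{k^*\}$, all non-empty traces on $L_0$ of vertices in $B\cap N(K^*)$ are equal. Delete $k^*$, put $V_1=N[K^*]$, and let $V_2$ be the rest.

By (1) and the choice of $k^*$, the edges between $V_1$ and $V_2$ form a union of at most three complete bipartite graphs. The graph $G[V_2]$ is bipartite, so Lemma 2 applies to it. In $G[V_1]$, flip $K^*$ and the pair $(L\cap V_1,B\cap V_1)$. By (1), each component now consists of a vertex $k\in K^*$ and its neighbours outside $K$. In $G$ these neighbours induce a $P_3$-free graph. So each component has bounded clique-width. ∎

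**Lemma 12.** *Suppose $G$ has a large number of disjoint triangles $a_jb_jc_j$, such that $a_i\sim b_j$ for all $i,j$ and there are no other edges between different triangles. Then $G$ has bounded clique-width.*

*Proof.* As $G$ is diamond-free, a vertex with neighbours among both the $a_j$ and the $b_j$ has exactly one of each kind. So a vertex is complete to at most one triangle, and it has at most one neighbour in each of the others. No vertex $y$ has $c_j$ as its only neighbour in three triangles, as this would give $c_1-y-c_2-a_2-b_3-a_3$. Hence every vertex is adjacent to at most three of the $c_j$.

By (D3), $c_j$ has a neighbour $z_j$ that misses $a_j$ and $b_j$. Let $j,l,m$ be distinct with $z_j\not\sim c_m$. Then $z_j$ is adjacent to $b_l$ or $a_m$, as otherwise we have $z_j-c_j-a_j-b_l-a_m-c_m$. So $z_j$ has neighbours of only one of the two kinds. By symmetry, and after discarding at most half of the indices, we may assume that it misses every $a_l$. Then $z_j\sim b_l$ for all $l\ne j$. The $z_j$ are pairwise non-adjacent, and $z_j\not\sim c_l$ for $l\ne j$.

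Let $A$ be the set of vertices adjacent to at least three of the $b_j$. Let $B$ be the set of vertices adjacent to at least three of the $a_j$. Let $L$ be the rest.

**(1)** *A vertex of $B$ misses at most three of the $a_j$, and a vertex of $A$ misses at most three of the $b_j$. A vertex of $B$ is adjacent to all but at most three of the $z_j$.*

This is clear for the vertices $a_j,b_j,z_j$. Let $y$ be another vertex. Suppose $y\in B$ is adjacent to $a_1$ and $a_2$. Then $y\sim z_2$, as otherwise we have $c_1-a_1-y-a_2-c_2-z_2$. If $y$ missed both $a_l$ and $c_l$, we would have $c_l-a_l-b_2-a_1-y-z_2$.

Suppose $y\in A$ is adjacent to $b_1$. By (D2), $y$ misses every $z_j$. If $y$ missed both $b_l$ and $c_l$, we would have $y-b_1-z_l-c_l-b_l-z_1$. This proves (1).

So $A$ and $B$ are disjoint independent sets. Below, $j$ and $l$ are distinct and *generic*. This means that $a_j$ is adjacent to the other named vertices of $B$, that $b_j$ is adjacent to the other named vertices of $A$, and that the triangle $a_jb_jc_j$ touches no other named vertex in any further way. Each named vertex rules out boundedly many indices.

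**(2)** *$L$ is independent.*

If $a\in A$ were mixed on an edge $\ell\ell'$ of $G[L]$, we would have $\ell'-\ell-a-b_j-a_l-c_l$. The same holds for $B$. So each component of $G[L]$ is homogeneous, and (A) and (D2) prove (2).

Let $\Phi$ be the bipartite graph of non-edges between $A$ and $B$, and call its components *cells*. An induced path $b'aba'$ of $\Phi$ would give $a-b_j-a'-b'-z_j-b$ in $G$ for a suitable $j$. So each cell is a single vertex or is complete bipartite in $\Phi$.

Call a vertex of $A\cup B$ *active* if it has a neighbour in $L$. Call a cell *two-sided* if it has active vertices in both $A$ and $B$.

**(3)** *All active vertices of a two-sided cell have the same trace on $L$.*

Let $a\in A$ and $b\in B$ be active vertices of the cell. They have a common neighbour $\ell\in L$, as otherwise we have a path $\ell-a-b_j-a_l-b-\ell'$. If $\ell'\in L$ were adjacent to $a$ but not to $b$, we would have $\ell'-a-\ell-b-a_j-c_j$. The other direction is symmetric. This proves (3).

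**(4)** *If $\ell\in L$ has neighbours $a,a'\in A$ in different cells, then each of these cells is two-sided or a single vertex. The same holds for $B$.*

If the cell of $a$ contained a vertex $b\in B$ that misses $\ell$, we would have $a-\ell-a'-b-a_j-c_j$. This proves (4).

**(5)** *If $\ell\in L$ lies in a triangle $\ell ab$, then the cell of $a$ or the cell of $b$ is two-sided.*

By (A), $\ell$ has a third neighbour, say $a'\in A$. Then $a'\not\sim b$ by (D2). This proves (5).

Flip the pair $(A,B)$, and let $\Gamma$ be a component of the resulting graph. If $\Gamma$ has no two-sided cell, then its vertices induce a triangle-free subgraph of $G$ by (5), and Lemma 2 applies. So assume that $\Gamma$ has a two-sided cell.

Every cell of $\Gamma$ is then two-sided or a single vertex. Indeed, let $\gamma$ be any other cell. By (4) and (5), a vertex of $L$ with a neighbour in $\gamma$ has no neighbour outside $\gamma$. So the component containing $\gamma$ contains no other cell.

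Let $Q$ be the bipartite adjacency graph between the cells of $\Gamma$ and the vertices of $L$ in $\Gamma$. It suffices to bound the clique-width of $Q$. Indeed, by (3) we can build $\Gamma$ as we build $Q$, creating each cell at once and giving its inactive vertices a spare label.

If no single-vertex cell of $\Gamma$ lies in $B$, choose an active vertex of $A$ from each cell. This exhibits $Q$ as a bipartite induced subgraph of $G$, and Lemma 2 applies. The case of $A$ is symmetric.

So take single-vertex cells $x\in A$ and $y\in B$ as close as possible in $Q$. By (5), they have no common neighbour in $Q$. The inner cells of a shortest path between them are two-sided. There is only one inner cell, as otherwise choosing active vertices in $A$ gives a $P_6$ in $G$. Let the path be $x-\ell_1-\beta-\ell_2-y$, and let $a\in A$ and $b\in B$ be active vertices of $\beta$. We show that $Q$ is a tree.

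Let $\ell$ be a neighbour of $\beta$ in $Q$. Outside $\beta$, the vertex $b$ is complete to $A$ and $a$ is complete to $B$. As $G$ is diamond-free, $\ell$ has at most one neighbour in $A\setminus\beta$ and at most one in $B\setminus\beta$, and these are non-adjacent. So $\ell$ has at most one neighbour $\gamma\ne\beta$ in $Q$. By (D2), different vertices $\ell$ have different neighbours $\gamma$.

Finally, suppose $Q$ has a path $\beta-\ell-\gamma-\ell'-\delta$. By (5), $\gamma$ and $\delta$ have active vertices $u$ and $u'$ on a common side, say $A$. Then $u'-\ell'-u-\ell-a-\ell_2$ is a $P_6$ in $G$. For the side $B$, use $b$ and $\ell_1$. So there is no such path, and $Q$ is a tree. ∎

*Proof of Theorem 2(3).* By Lemma 11 we may assume that $G$ has bounded clique number. If a bounded set of vertices meets all triangles, we apply Lemma 2. Otherwise $G$ has many disjoint triangles. Extend them to maximal cliques, and take a long uniform sequence of these cliques.

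At least three coordinates are non-constant, and each of them runs through an independent set. For non-constant coordinates $x$ and $y$, write $x\to y$ if $x_i\sim y_j$ for $i<j$. By (D1), each coordinate has at most one outgoing and one incoming arrow. By Lemma 10 there is an arrow $a\to b$. Let $c$ be a third non-constant coordinate.

Three distinct coordinates with $x\to y\to z$ would give $x_4-y_6-x_2-y_3-z_5-y_1$. So neither $b\to c$ nor $c\to a$ holds. If $b\to a$ also failed, we would have $c_3-a_3-b_4-a_1-b_2-c_2$. Hence $b\to a$, and Lemma 12 applies to the triangles $a_jb_jc_j$. ∎

### 3.5 Excluding the Paraglider

A *matched co-bipartite graph* consists of two cliques joined by a perfect matching. We use the following theorem of Brandstädt, Giakoumakis and Maffray.

**Lemma 13 ([2]).** *Let $G$ be a paraglider-free atom with no induced cycle of length at least $5$. Then $G$ is complete multipartite, or it is the join of a possibly empty clique with a chordal bipartite graph or a matched co-bipartite graph.*

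It remains to study paraglider-free graphs with an induced cycle $C=v_1v_2\dots$ of length $5$ or $6$. The first steps of this analysis are standard; compare [3, 9, 17]. Indices are taken modulo the length of $C$.

Let $T$ and $Z$ be the sets of vertices that are anti-complete and complete to $C$, respectively. A vertex outside $C$ is *gapped* if, for some $i$, it is adjacent to $v_{i-1}$ and $v_{i+1}$ but not to $v_i$. Property (G1) below restates paraglider-freeness, and (G2) follows from it directly.

**(G1)** *The common neighbourhood of two non-adjacent vertices is $(P_1+P_2)$-free, that is, complete multipartite.*

**(G2)** *$Z$ is a clique, and it is complete to the gapped vertices. Gapped vertices with the same trace on $C$ are non-adjacent. If that trace contains an induced $P_1+P_2$, there is at most one such vertex.*

When $C$ has length $5$, let $A_i$ be the set of vertices whose trace on $C\setminus\{v_i\}$ is $\{v_{i-1},v_{i+1}\}$. Thus $v_i\in A_i$, and $A_i\cup Z$ is complete multipartite.

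**(G3)** *The edges between $A_i$ and $A_{i+2}$ form a matching.*

Suppose $a\in A_1$ has two neighbours $b,b'\in A_3$. By (G1) for $a$ and $v_4$, we have $b\not\sim b'$. Then $a,v_2,v_4$ contradict (G1) for $b$ and $b'$.

**Lemma 14.** *$(P_5,\text{paraglider})$-free atoms with an induced $C_5$ have bounded clique-width.*

*Proof.* As $G$ is $P_5$-free, no trace on $C$ is a single vertex or an edge. For the same reason, $A_i$ is complete to $A_{i+1}$ and anti-complete to $T$. Let $X$ be the set of vertices outside $T$, $Z$ and the $A_i$. Each of them is gapped and has at least three neighbours on $C$. By (G2), $|X|\le10$.

Let $D$ be a component of $G[T]$. By (A) and (G2), $N(D)$ contains non-adjacent vertices $x,x'\in X$. Both are complete to $D$, as otherwise there is a $P_5$. They have a common neighbour $v\in C$. Applying (G1) to $D\cup Z\cup\{v\}$ shows that $D$ is a single vertex complete to $Z$. So it suffices to consider the subgraph induced by $Z$ and the $A_i$.

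Suppose $b\in A_3$ is adjacent to $a\in A_1$ but not to $a'\in A_1$, where $a\not\sim a'$. A neighbour $b'\in A_3$ of $b$ must be adjacent to $a'$, as otherwise we have $a'-v_5-a-b-b'$. So $b$ has at most one neighbour in $A_3$, and all but at most one vertex of $A_3$ lie in an independent set.

If the matching between $A_1$ and $A_3$ had four edges, it would have three edges $a_jb_j$ with the $b_j$ pairwise non-adjacent. Up to renaming, we would then have $a_1-b_1-v_4-b_2-a_2$ or $b_1-v_4-b_2-a_2-a_3$. So this matching has at most three edges.

Delete the ends of every matching in (G3) that has at most three edges. Now any two non-adjacent vertices of the same $A_i$ form a homogeneous set. Let $H$ be a prime induced subgraph, with at least three vertices, of what remains. Its parts $A'_i\subseteq A_i$ and $Z'\subseteq Z$ are cliques.

If $z\in Z'$ misses $a\in A'_1$, then (G1) and $v_5$ show that $z$ has at most one neighbour in $A'_2$. It also has at most one non-neighbour there. So $|A'_2|\le2$, and likewise $|A'_5|\le2$. Delete every $A'_i$ of size at most $2$.

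If $Z'$ is complete to all remaining $A'_i$, the graph is $3P_1$-free. Otherwise, by symmetry, $Z'$ is not complete to $A'_1$, and only $A'_1,A'_3,A'_4,Z'$ remain. If both $A'_3$ and $A'_4$ are non-empty, they form a clique with $Z'$, and the graph is again $3P_1$-free.

In the last case the graph consists of three cliques $A'_1,A'_j,Z'$. An induced $2P_1+P_2$ would have its edge in one clique and one vertex in each of the others. This would give a $P_1+P_2$ in $A_1\cup Z$ or $A_j\cup Z$. So the graph is $(2P_1+P_2)$-free in every case, and Lemma 2 applies. ∎

**Lemma 15.** *$(P_2+P_3,\text{paraglider})$-free atoms with an induced $C_5$ have bounded clique-width.*

*Proof.* The class of $(P_2+P_3,\text{paraglider})$-free graphs is closed under complementation. Complementation exchanges $T$ and $Z$ and preserves each $A_i$. So (G1)–(G3) and their complementary versions give the following facts:

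- At most $20$ vertices lie outside $T$, $Z$ and the $A_i$.
- $T$ is independent and $Z$ is a clique.
- $A_i\cup T$ is $P_3$-free, and hence $A_i$ is a clique or an independent set.
- The non-edges between $A_i$ and $A_{i+1}$ form a matching.

Call $A_i$ *big* if $|A_i|\ge6$, and let $A^*$ be the union of the big sets. Suppose $A_1$ is a big independent set and $A_2$ is a big clique. Two vertices of $A_1$ then have as common neighbours $v_5$ and an edge of $A_2$, contradicting (G1). Complementation handles $A_1$ and $A_3$. So the big sets are all independent or all cliques.

Call the following pairs *irregular*: edges between $A_i$ and $A_{i+2}\cup T$, and non-edges between $A_i$ and $A_{i+1}\cup Z$. Let $F_0$ be the graph of irregular pairs on $A^*\cup T\cup Z$.

**(1)** *$G[A^*]$ has bounded clique-width. Each component of $F_0$ that meets $T\cup Z$ has at most six vertices, exactly one of which is in $T\cup Z$.*

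This statement is invariant under complementation, and its proof does not use (A). So we may assume that the big sets are independent. Then $Z$ is complete to $A^*$, and the edges between $T$ and each big set form a matching.

Suppose $A_1,A_2,A_3$ are big and $ab$ is an edge between $A_1$ and $A_3$. Then $a,b,v_1$ have two common neighbours in $A_2$, contradicting (G1). So a triangle in $G[A^*]$ uses sets $A_i,A_{i+1},A_{i+3}$, and these are then the only big sets. A diamond would have its two non-adjacent vertices in the same set, contradicting (G3). Hence $G[A^*]$ is diamond-free, and Lemma 2 applies.

Let $t\in T$ be adjacent to $a\in A_1$, where $A_1$ is big. Then $A_4$ is not big, as otherwise $v_3$ and two vertices of $A_4$ form a $P_3$ that does not touch $ta$. Likewise $A_3$ is not big. If $u\in A_2\cup A_5$ misses $a$, then $u\sim t$. Otherwise $u$ and two vertices of $A_1$ form a $P_3$ that does not touch $ta$. So the component of $t$ in $F_0$ consists of $t$ and its at most five neighbours. This proves (1).

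**(2)** *Each $t\in T$ has at most one non-neighbour in $Z$.*

Let $p$ be a neighbour of $t$. Then $C\setminus N(p)$ contains no induced $P_3$. The trace of $p$ is not three consecutive vertices, since $A_i\cup T$ is $P_3$-free. So $p$ is gapped or lies in $Z$. By (A) and (G2), $t$ has two non-adjacent gapped neighbours. Their common neighbourhood contains $Z\cup\{t\}$, and (G1) proves (2).

Add to $F_0$ the non-edges of $G$ between $T$ and $Z$, and call the result $F$. By (1) and (2), every added edge is a bridge of $F$. So the blocks of $F$ have bounded clique-width. Finally, $G[A^*\cup T\cup Z]$ is obtained from $F$ by a bounded number of flips. ∎

**Lemma 16.** *$(C_5,P_2+P_3,\text{paraglider})$-free atoms with an induced $C_6$ have bounded clique-width.*

*Proof.* The set $T$ is independent, being anti-complete to a $P_3$. A vertex outside $C\cup T$ cannot miss two consecutive vertices of $C$. Indeed, a maximal run of two non-neighbours gives a $C_5$, and a longer run gives a $P_2+P_3$. So every vertex outside $C\cup T\cup Z$ is gapped.

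Let $B_1$ and $B_2$ be the sets of vertices with traces $\{v_1,v_3,v_5\}$ and $\{v_2,v_4,v_6\}$, respectively. By (G2), both are independent, and there are at most $15$ other gapped vertices. As $G$ is $C_5$-free, we have the following property.

**(1)** *If $t\in T$ has neighbours $p\in B_1$ and $q\in B_2$, then $p\sim q$.*

By (A), each $t\in T$ has two non-adjacent gapped neighbours. By (1), they have a common neighbour on $C$. So $t$ is complete to $Z$ by (G1). Hence every vertex of $Z$ is universal, and it suffices to consider $H=G[B_1\cup B_2\cup T]$.

Suppose $t\in T$ has a neighbour $q\in B_2$ and two neighbours in $B_1$. By (1), those two have $t,q,v_1$ as common neighbours, contradicting (G1). So a vertex of $T$ with neighbours in both $B_1$ and $B_2$ has degree $2$ in $H$.

In any diamond of $H$, the two non-adjacent vertices therefore lie in $T$ and have the same neighbourhood in $H$. So every prime induced subgraph of $H$ is diamond-free, and Lemmas 1 and 2 apply. ∎

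*Proof of Theorem 2(4).* Both classes are $P_6$-free, so their induced cycles have length at most $6$. The $P_6$-free atoms described in Lemma 13 have bounded clique-width by Lemmas 1 and 2. The remaining atoms are covered by Lemmas 14–16. ∎

## 4 The Unboundedness Results

For $n\ge5$, let $S_n$ be the split graph with clique $K=\{1,\dots,n\}$ and independent set $I=\binom{K}{2}$, in which $e\in I$ is adjacent to $k\in K$ exactly when $k\notin e$.

Two flips turn $S_n$ into the $1$-subdivision of $K_n$. These subdivisions contain all $1$-subdivided walls as induced subgraphs, and such walls have unbounded clique-width (see [12]). So the graphs $S_n$ have unbounded clique-width. We extend them to atoms in two ways. The second is similar to a construction used for a hardness result in [1].

*Proof of Theorem 3.* Let $G_n$ be obtained from $S_n$ by adding a clique $Z=\{z_e:e\in I\}$ and the edges $ez_e$.

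Every edge of $G_n$ meets one of the cliques $K$ and $Z$, so $G_n$ is $3P_2$-free. An induced $C_4$ through $z_e$ would contain $e$ and some $z_f$, but $z_e$ is their only common neighbour. As $S_n$ is split, $G_n$ is $C_4$-free.

Every clique of $G_n$ lies in $Z$, in some $\{e,z_e\}$, or in some $K\cup\{e\}$. In the first two cases, the remaining vertices of $S_n$ induce a connected graph, and each remaining vertex of $Z$ has a neighbour in it. In the third case, $Z$ and the remaining vertices of $I$ induce a connected graph, and each remaining vertex of $K$ has a neighbour in it. So $G_n$ is a $(C_4,3P_2)$-free atom.

Let $G'_n$ be obtained from $S_n$ by adding one vertex $z$ that is complete to $I$ and anti-complete to $K$.

For an edge $uv$ of $G'_n$, the set $M(\{u,v\})$ has two vertices or is contained in $I$. So $G'_n$ is $(P_2+P_3)$-free. The common neighbourhood of two non-adjacent vertices is a subset of $I$, a subset of $K$, or a subset of $K$ together with $z$. In each case it is $P_3$-free, so $G'_n$ is $W_4$-free.

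Every clique of $G'_n$ lies in some $\{z,e\}$ or some $K\cup\{e\}$. As before, deleting it leaves a connected graph. So $G'_n$ is a $(P_2+P_3,W_4)$-free atom.

Both $G_n$ and $G'_n$ contain $S_n$ as an induced subgraph, which completes the proof. ∎

## 5 Conclusions

For $C_4$-free atoms, the classification is now complete.

**Corollary 2.** *The class of $(C_4,H)$-free atoms has bounded clique-width if and only if $H\subseteq_i P_6$ or $H\subseteq_i P_2+P_4$.*

*Proof.* Sufficiency follows from Theorems 1 and 2. By [9], the class has unbounded clique-width unless $H$ is a $4P_1$-free disjoint union of paths. Such a graph is an induced subgraph of $P_6$, $P_2+P_4$ or $3P_2$. Theorem 3 excludes $3P_2$, and every proper induced subgraph of $3P_2$ is an induced subgraph of $P_2+P_4$. ∎

More generally, Theorems 1–3 and the classification in [9] answer the question from the introduction as follows.

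**Theorem 4.** *Suppose the $(H_1,H_2)$-free graphs are among the classes of unbounded clique-width listed in [8], and $\{H_1,H_2\}\ne\{P_5,W_4\}$. Then the $(H_1,H_2)$-free atoms have bounded clique-width if and only if, in some order, $H_1\subseteq_i F_1$ and $H_2\subseteq_i F_2$, where $(F_1,F_2)$ is one of*
$$(C_4,P_6),\quad (C_4,P_2+P_4),\quad (2P_2,W_4),\quad (\text{diamond},P_6),$$
$$(P_5,\text{paraglider}),\quad (P_2+P_3,\text{paraglider}).$$

We have not settled the case of $(P_5,W_4)$-free atoms. The proof in Section 3.3 relies on (W3), which fails when $2P_2$ is replaced by $P_5$. The graphs $G'_n$ do not help either, as they contain $P_5$.

Two further questions arise. Our bounds come from Ramsey's theorem and are far larger than the bound in Theorem 1, so it is natural to ask for small explicit ones. Also, Theorem 3 shows that bounding the clique-width of atoms cannot determine the complexity of COLOURING for $(C_4,3P_2)$-free graphs, so that class needs a different approach.
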